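\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\fl}{\underline{f}}
\newcommand{\fu}{\bar{f}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{When Does Competition Work in a Sequential Auction Market?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many sellers, each with one unit of an identical good, face $N$ buyers with independent private values. The sellers move one at a time, and each designs her own mechanism and disclosure rule. We determine when a large market of this kind must be competitive. Allowing sellers optimization errors that vanish as the market grows, we show that all equilibria converge to the Walrasian outcome if and only if demand is elastic at the market-clearing price. When demand is inelastic, there is an equilibrium in which a fixed fraction of the goods is withheld and the first seller, who owns one unit, earns revenue proportional to $N$. Only the last seller errs in that equilibrium, and the equilibrium is exact if she is replaced by a second-price auction. The cartel outcome is never sustainable, because any limit with a single price is competitive.
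\end{abstract}

\section{Introduction}

Many markets operate as a calendar of sales. Owners of similar goods meet the same pool of buyers one after another, and each owner sets the rules of her own sale. When sellers instead compete at the same moment, large markets push them toward efficient auctions (McAfee \cite{McAfee}, Peters and Severinov \cite{PS}, Vir\'ag \cite{Virag}). We ask whether numbers alone make the calendar competitive as well.

Hendricks and Wiseman \cite{HW} give a reason for doubt. They solve the problem of one strategic seller who is followed by a passive second-price auction, and they find that she profits from a new form of withholding. They suggest that the efficiency results for simultaneous competition may fail for sequenced auctions. They leave open the game in which later sellers also design mechanisms, and they explain why it is hard. Each seller inherits buyers whose values have been selected and correlated by earlier mechanisms. Her best response depends on what those mechanisms disclosed, and buyers anticipate that dependence.

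We answer the large-market question for that game. There are $N$ buyers with unit demands and $T$ sellers with one unit each, where $T/N$ converges to a number between zero and one. When her turn comes, a seller may choose any finite mechanism, with lotteries, fees, subsidies, and public or private signals. Buyers optimize exactly. Sellers optimize up to an error that vanishes as $N$ grows, a class that includes all perfect Bayesian equilibria.

Our main result is that \emph{all equilibria converge to the competitive outcome if and only if the elasticity of demand at the market-clearing price is at least one}. That is also the condition under which a monopolist who owned all $T$ units would sell them all in the limit. Dividing the supply among arbitrarily many sellers therefore guarantees efficiency only in those markets where monopoly would already be efficient.

When demand is inelastic, we construct an equilibrium in which a fixed fraction of the units is never sold. The first seller earns revenue of order $N$, although she has one unit and no buyer values it at more than one. In this equilibrium every seller but the last chooses an exactly optimal mechanism after every history, and the last seller gives up an amount that tends to zero. If the last sale is a passive second-price auction, then the construction is an exact perfect Bayesian equilibrium, though the bids in that auction are not truthful.

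The intuition for the elastic case is an accounting one. We show that each seller can secure nearly the market-clearing price, whatever was disclosed before her and whichever equilibrium is played after her. Total revenue is therefore at least competitive revenue. When demand is elastic, only the competitive allocation raises that much.

When demand is inelastic, withholding raises total revenue, but each seller moves only once and cannot be punished after she has been paid. The discipline comes from the buyers. A small concession by the last seller can be compounded backward, until buyers who face a deviating seller expect to buy later at about the market-clearing price. They will then pay her no more than that. A seller is willing to withhold if she receives the same amount from buyers' advance payments.

There is a limit to such arrangements. Withholding raises the price that clears the remaining market, and so it raises what later sellers must be paid. We show that this force unravels every uniform price above the competitive one, including the monopoly price. Our inefficient equilibrium avoids the unraveling by charging a ladder of higher and higher prices to smaller and smaller groups of buyers.

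The closest earlier work has two sellers. In a companion paper, Hendricks and Wiseman \cite{HW2} let the second seller choose a reserve price. Lucier and Saxena \cite{LS} and Babaioff et al.\ \cite{BGLS} let both sellers choose mechanisms in turn, with a single buyer. Calzolari and Pavan \cite{CP} study disclosure between successive principals who share one agent, and Dworczak \cite{Dworczak} studies one designer facing an aftermarket. For simultaneous competition, Burguet and S\'akovics \cite{BS} and Pai \cite{Pai} find distortions in small markets, and Peters \cite{Peters} surveys the case for efficiency in large ones. The folk theorems of Yamashita \cite{Yamashita} and Peters and Troncoso-Valverde \cite{PTV} use mechanisms that commit principals to punish a rival's deviation. Our sellers choose after seeing a deviation, so they cannot commit in that way. We know of no earlier large-market result for a sequence of sellers who all choose general mechanisms.

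Several of our tools have antecedents. That small errors can overturn backward induction goes back to Radner \cite{Radner}, and Chou and Geanakoplos \cite{CG} and Conlon \cite{Conlon} show that very little slack is enough in finitely repeated games. Rubinstein and Wolinsky \cite{RW} support noncompetitive prices in a bargaining market through strategies that depend on identities. Our revenue guarantee adapts the uniform upward deviations of Bergemann et al.\ \cite{BBM}. The unraveling argument uses the ``take the money and run'' deviation of Laffont and Tirole \cite{LT}.

Section \ref{sec:model} sets out the model. Sections \ref{sec:elastic} and \ref{sec:inelastic} treat elastic and inelastic demand. Section \ref{sec:revenue} compares equilibrium revenue with that of a cartel. Section \ref{sec:ext} covers a passive final auction and the first seller's design problem, and Section \ref{sec:conclusion} concludes. The longer proofs are in the appendix.

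\section{Model}\label{sec:model}

There are $N$ buyers, each of whom wants one unit. Their private values $X_i$ are drawn independently from a distribution $F$ on $[0,1]$. The density $f$ is continuous, with $0<\fl\le f\le\fu$, and the virtual value $\psi(x)\equiv x-(1-F(x))/f(x)$ is strictly increasing. There are $T<N$ sellers, each with one unit that is worthless to her. Payoffs are quasilinear and undiscounted.

We let $N\to\infty$ with $T/N\to s\in(0,1)$. Write $P(\sigma)\equiv F^{-1}(1-\sigma)$ for inverse demand and $p\equiv P(s)$ for the market-clearing price. The elasticity of demand at $p$ is $pf(p)/s$, which is at least one exactly when $\psi(p)\ge0$.

At date $0$ the buyers simultaneously make public, non-binding announcements $y_i\in[0,1]$, and then a uniform random variable is publicly drawn. (The results that apply to all equilibria hold with or without this date. Section \ref{sec:ext} lets the first seller take over its role.)

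At each date $t=1,\dots,T$, seller $t$ chooses a \emph{mechanism} for the \emph{active} buyers, those who do not yet have a unit. A mechanism gives each active buyer a finite set of messages, and it maps each message profile to a finite lottery over outcomes. An outcome consists of a winner or no winner, a payment of either sign from each active buyer, a public signal, and a private signal for each active buyer. Each buyer has a null message, which ensures that he neither wins nor pays. There is no bound on the number of messages or on the payments. A winner leaves the market, and a unit that is not sold at its date is never sold.

The public history consists of the events of date $0$ and all past mechanisms, winners, and public signals. Sellers observe the public history. A buyer also knows his own value, messages, payments, and private signals. We take strategies to be measurable and payments to be integrable.

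\begin{definition}
An $\varepsilon$-equilibrium consists of strategies and beliefs with the following properties.
\begin{enumerate}
\item Each public history carries a common belief about values and private histories, which a buyer conditions on his own information. A seller's choice does not change that belief. It is updated by Bayes' rule whenever possible, both on and off the equilibrium path.
\item Every buyer, whatever his value, optimizes exactly after every history.
\item At every public history, no mechanism would raise the current seller's expected revenue by more than $\varepsilon$.
\end{enumerate}
An equilibrium sequence is a sequence of $\varepsilon_N$-equilibria with $N\to\infty$ and $\varepsilon_N\to0$.
\end{definition}

A $0$-equilibrium is a perfect Bayesian equilibrium. Given an $\varepsilon$-equilibrium, let $R_t$ be the \emph{ex ante} expected revenue of seller $t$. Let $Q(x)$ be the probability that a buyer of value $x$ gets a unit and $U(x)$ his expected payoff, both averaged over the $N$ buyers. We call an equilibrium sequence \emph{competitive} if $Q(x)\to\ind\{x>p\}$ for all $x\ne p$ and $U(x)\to(x-p)^+$ for all $x$.

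\section{Equilibrium when $\psi(p)\ge0$}\label{sec:elastic}

We start with two facts that hold for either sign of $\psi(p)$. The first is a revenue identity. Values are independent, and a buyer can copy the entire strategy of any other type. By the argument of Myerson \cite{Myerson}, $Q$ is nondecreasing, $U(x)=U(0)+\int_0^xQ$, and total revenue per buyer is $\int\psi Q\,dF-U(0)$. The null message gives $U(0)\ge0$. Define
\[
\omega\equiv s-\int Q\,dF,\qquad D\equiv\int[\psi(x)-\psi(p)]\,[\ind\{x>p\}-Q(x)]\,dF(x).
\]
The expected number of unsold units is $N\omega+o(N)$. The integrand in $D$ is nonnegative, and it is zero only at $p$ and where $Q$ is competitive. Because $\int_p^1\psi\,dF=ps$, we have
\begin{equation}\label{eq:identity}
\frac1N\sum_{t=1}^TR_t=ps-\psi(p)\,\omega-D-U(0).
\end{equation}

The second fact is a floor on each seller's revenue. Let $W_t$ be the number of units left unsold before date $t$.

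\begin{lemma}\label{lem:floor}
In any equilibrium sequence,
\[
R_t\ \ge\ E\left[P\left(\frac{T-W_t}{N}\right)\right]-o(1)\ \ge\ p-o(1).
\]
The error terms depend on $N$ and $\varepsilon_N$ but not on $t$ or on the equilibrium.
\end{lemma}

The proof, in Section \ref{app:floor}, works backward from the last seller. Suppose that every later seller earns about $b$, where $b$ is a little below the price that clears the remaining market. Then the buyers as a group must pay about $b$ for each remaining unit. More buyers want a unit at that price than there are units, so some of them would rather pay $b$ now than wait. The current seller posts the price $b$ and lets buyers choose their places in a queue. A buyer who moves up the queue either wins and leaves or changes nothing that others see, so he has no reason to fear leaking information.

Applying Lemma \ref{lem:floor} to sellers $2,\dots,T$ in Expression \ref{eq:identity} gives
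\begin{equation}\label{eq:account}
\frac{R_1}{N}+\psi(p)\,\omega+D+U(0)\ \le\ o(1).
\end{equation}
Now let $\psi(p)\ge0$. Every term on the left is then nonnegative up to $o(1)$, so each tends to zero. Since $Q$ is monotone and $\psi$ is strictly increasing, $D\to0$ implies $Q(x)\to\ind\{x>p\}$ for $x\neq p$. Together with $U(0)\to0$, that gives $U(x)\to(x-p)^+$. Finally, each $R_t$ is at least $p-o(1)$, while Expression \ref{eq:identity} bounds their average by $p+o(1)$. We have proved the following.

\begin{theorem}\label{thm:elastic}
If $\psi(p)\ge0$, then every equilibrium sequence is competitive, and
\[
\frac1T\sum_{t=1}^T|R_t-p|\to0.
\]
\end{theorem}

\section{Equilibrium when $\psi(p)<0$}\label{sec:inelastic}

When $\psi(p)<0$, Expression \ref{eq:account} leaves room for withholding. We now describe an equilibrium that uses this room. Buyers announce their values truthfully at date $0$, so every seller moves with complete information.

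\subsection{Disciplining a seller}

Complete information would seem to favor the sellers. If the last seller optimizes exactly, then she leaves the buyers nothing. Her predecessor can then do the same, and so on, much as in Diamond \cite{Diamond}.

Suppose instead that the last seller may concede a small amount $\delta$. That amount can be promised to the buyers after a deviation by an earlier seller, which lowers what the deviator can charge. She will therefore accept less on the path of play. What she gives up can be added to the promise that disciplines the seller before her. Section \ref{app:punish} shows that this process compounds quickly. There is a number $e^*$, of order $1/\delta+\log N$, such that a deviator can be held to a revenue of $z$ whenever the remaining sellers outnumber the active buyers with values above $z$ by $e^*$. The bound applies to every mechanism she might choose.

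\subsection{Paying sellers to withhold}

Raise the price from $p$ to $p+g$ for a small fraction $\theta$ of the buyers. Those who still buy pay about $\theta Nsg$ more in total. About $\theta Nf(p)g$ units go unsold, and each of their owners must be paid about $p$. The difference,
\[
\theta Ng\,[s-pf(p)]=-\theta Ng\,f(p)\,\psi(p),
\]
is positive. Buyers pay part of their prices in advance, and a buyer who refuses loses his future surplus. The advance payments compensate the sellers who withhold, and the remainder goes to the first seller.

The buyers who pay the premium must be served late, since they stop paying once they leave. But the buyers who were excluded by the premium are still present then, and they tempt the late sellers. To offset that temptation, we postpone until even later some sales to ordinary buyers with values just above $p$. Those pending sales keep the price that clears the remaining market near $p$. The sellers who make them are tempted in turn. They are compensated by a second, smaller group of buyers who pay a higher premium. After $O(\log N)$ such steps, the amount still to be financed is less than $\delta$.

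Announcements are truthful because the distribution of the price offered to a buyer does not depend on what he says. His announcement determines only which offers he takes. The appendix verifies these steps, including the rare profiles at which the plan cannot be financed. The result is as follows.

\begin{theorem}\label{thm:inelastic}
If $\psi(p)<0$, then there are constants $c,\beta>0$ such that, for every large $N$, the market has an $N^{-\beta}$-equilibrium with the following properties.
\begin{enumerate}
\item \textbf{Incentives:} Every buyer, and every seller other than the last, optimizes exactly after every history.
\item \textbf{Allocation:} The expected number of unsold units is at least $cN$, and expected surplus is at least $cN$ below the efficient level.
\item \textbf{Revenue:} The first seller's expected revenue is at least $cN$, and that of every other seller is at least $p-o(1)$.
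\end{enumerate}
\end{theorem}

A variant of the construction shows that the competitive outcome is always one possible limit. In particular, Theorem \ref{thm:elastic} is not vacuous.

\begin{proposition}\label{prop:exist}
For either sign of $\psi(p)$, there is a competitive equilibrium sequence.
\end{proposition}

\subsection{Example: Uniform valuations}

If $F=U[0,1]$, then $p=1-s$ and $\psi(p)=1-2s$. Every equilibrium sequence is competitive if and only if there are at least two buyers per seller in the limit. Adding sellers can thus destroy the guarantee of efficiency, because it moves the market onto the inelastic part of the demand curve.

\section{Revenue Comparisons}\label{sec:revenue}

When $\psi(p)<0$, a cartel would charge the single price $\psi^{-1}(0)>p$. We now show that sellers who move in sequence cannot sustain any single price above $p$.

Take an equilibrium sequence with $Q(x)\to\ind\{x>z\}$ for all $x\ne z$, where $z\in[0,1]$. Feasibility gives $z\ge p>0$. Let $Q_t(x)$ be the probability that type $x$ gets a unit by date $t$, and let $\Phi_t(x)$ be his expected payment through date $t$, both averaged over buyers. Type $z$ can imitate type $x$ through date $t$ and then abstain, so $U(z)\ge zQ_t(x)-\Phi_t(x)$. Since $\Phi_T(x)=xQ(x)-U(x)$,
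\[
\Phi_T(x)-\Phi_t(x)\ \le\ z\,[Q(x)-Q_t(x)]+\int_z^x[Q(x)-Q(x')]\,dx'.
\]
The last term is bounded, does not depend on $t$, and tends to zero for each $x$. Let $N\omega_t$ be the expected number of units left unsold at dates after $t$. Integrating over $x$ yields, uniformly in $t$,
\begin{equation}\label{eq:tail}
\sum_{\tau>t}R_\tau\ \le\ z\,(T-t-N\omega_t)+o(N).
\end{equation}

Next, total sales differ from $\#\{i:X_i>z\}$ by $o(N)$ in expected absolute value, so sales per buyer converge in mean to $1-F(z)$. The quantity $T-W_\tau$ equals total sales plus the units left unsold from date $\tau$ on. The function $P$ has Lipschitz constant $1/\fl$, so Lemma \ref{lem:floor} gives $R_\tau\ge z-\omega_\tau/\fl-o(1)$. Substituting into Expression \ref{eq:tail},
\[
\omega_t\ \le\ \frac1{z\fl N}\sum_{\tau>t}\omega_\tau+o(1)\qquad\text{for }t=0,\dots,T.
\]
Backward induction on $t$ gives $\omega_0\le(1+1/(z\fl N))^T\,o(1)=o(1)$. Thus $1-F(z)=s$, which means $z=p$. Then $\omega\to0$, and Expression \ref{eq:account} gives $U(0)\to0$.

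\begin{theorem}\label{thm:oneprice}
For either sign of $\psi(p)$, if an equilibrium sequence has $Q(x)\to\ind\{x>z\}$ for some $z\in[0,1]$ and all $x\ne z$, then $z=p$ and the sequence is competitive.
\end{theorem}

Revenue per buyer can approach the cartel's level, $\int\psi^+dF$, only if $Q$ converges to a step at $\psi^{-1}(0)$. So when $\psi(p)<0$, the highest limiting revenue lies strictly above the competitive level, by Theorem \ref{thm:inelastic}, and strictly below the cartel level.

\section{Extensions}\label{sec:ext}

Following Hendricks and Wiseman \cite{HW}, suppose that the last seller is passive and runs a second-price auction with no reserve. The other $T-1$ sellers remain strategic. Then no player needs to make an error.

\begin{theorem}\label{thm:passive}
With a passive last seller, Lemma \ref{lem:floor} holds for all $t<T$, and Theorems \ref{thm:elastic} and \ref{thm:oneprice} hold as stated. If $\psi(p)<0$, then for every large $N$ there is an exact perfect Bayesian equilibrium with properties 2 and 3 of Theorem \ref{thm:inelastic}.
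\end{theorem}

The proof is in Section \ref{app:passive}. The choice among Nash equilibria of the final auction takes the place of the last seller's concession. Those equilibria use weakly dominated bids, which Hendricks and Wiseman rule out.

We can now pose their design problem with strategic rivals. Keep the passive last seller and remove date $0$. Let the first seller commit to any measurable procedure from which buyers may opt out, possibly with several rounds and a continuum of messages. As is usual in mechanism design, let her also select the perfect Bayesian equilibrium that follows. Write $R_1^*$ for the supremum of her expected revenue.

Expression \ref{eq:account} used only the incentives of the buyers and the later sellers, so it holds uniformly over her designs. One available design is to collect and publish the announcements, make the public draw, and then offer her mechanism from Theorem \ref{thm:passive}. These two observations give the next result.

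\begin{corollary}
If $\psi(p)\ge0$, then $R_1^*=o(N)$. If $\psi(p)<0$, then $R_1^*$ is of order $N$, and any design that earns $R_1$ leaves at least $R_1/|\psi(p)|-o(N)$ units unsold in expectation.
\end{corollary}

So under inelastic demand, every design that is close to optimal for the first seller wastes a fixed fraction of the market's supply. For comparison, suppose that all the other units are sold in one truthful uniform-price auction. By the multi-unit extension in \cite{HW}, her marginal revenue is then $\psi(X_{(T)})+(T-1)(X_{(T)}-X_{(T+1)})$, where $X_{(k)}$ is the $k$-th highest value. Its positive part has bounded expectation as $N$ grows.

\section{Concluding Remarks}\label{sec:conclusion}

Hendricks and Wiseman suspected that competition among sellers need not produce efficient mechanisms when sales are sequenced. In large markets, their suspicion is correct exactly when demand is inelastic at the market-clearing price. Even then, withholding on a large scale cannot survive at a single price.

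Our inefficient equilibrium has limits that should be kept in view. It treats buyers differently according to their identities, and we have not tried to make the constant $c$ large. It needs either a vanishing error by the last seller or untruthful bids in a final auction. If every seller is strategic and optimizes exactly, then Theorems \ref{thm:elastic} and \ref{thm:oneprice} still apply. We do not know whether equilibria exist in that case, or whether they can be inefficient in the limit.

\section{Appendix: Proving Lemma \ref{lem:floor}, Theorems \ref{thm:inelastic} and \ref{thm:passive}, and Proposition \ref{prop:exist}}

Throughout, $n=T-t+1$ is the number of sellers remaining at date $t$, including the current one.

\subsection{The revenue floor}\label{app:floor}

We first prove a bound that holds for arbitrary beliefs.

\begin{lemma}\label{lem:queue}
Fix an $\varepsilon$-equilibrium, prices $0\le b<\pi\le1$, and an integer $k\le N$ such that $\lambda\equiv k(\pi-b)-T\varepsilon>0$. At a public history $h$ with $n$ sellers remaining, let $\eta(h)$ be the probability that fewer than $n+k$ active buyers have values of at least $\pi$. The current seller's expected revenue at $h$ is at least
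\[
b-\varepsilon-C_n\,\eta(h),\qquad\text{where }C_n\equiv\frac{2N}{\lambda}\left(1+\frac1\lambda\right)^{n-1}.
\]
\end{lemma}

\begin{proof}
Assume the claim for all smaller $n$, which is no assumption when $n=1$. Put $\bar C=\sum_{j<n}C_j$, so that $\lambda C_n=2N+\bar C$. At most one buyer leaves at each date. Hence, after any mechanism, the expectation of $\eta$ at the next date is at most its current value. It follows that from any next-date history $h'$, the later sellers together earn at least
\begin{equation}\label{eq:later}
(n-1)(b-\varepsilon)-\bar C\,\eta(h').
\end{equation}

Consider the following mechanism. Each active buyer names an integer in $\{0,1,\dots,\Lambda\}$, where $0$ is the null message. Let $Z$ be the highest number named. If $Z>0$, then the lowest-indexed buyer who named $Z$ wins and pays $b$. No one else pays. Only $Z$ and the winner are disclosed. All expectations below refer to equilibrium play after this mechanism is offered at $h$.

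Let $H$ be the set of buyers active at $h$ with values of at least $\pi$. Let $v_i$ be buyer $i$'s expected payoff from later dates, given what he knows at the end of this date, with $v_i=0$ for the winner. He can abstain, so $v_i\ge0$. Let $u_i=v_i+(X_i-b)\ind\{i\text{ wins}\}$. Given $h'$, the expectation of $\sum_iv_i$ is the expected sum of the later winners' values less the later sellers' revenue. Each winner's value is at most $\pi+(X_i-\pi)^+$. So Expression \ref{eq:later} implies
\begin{equation}\label{eq:surplus}
E\Big[\sum_{i\in H}u_i\,\Big|\,h'\Big]\le E\Big[\sum_{i\in H}(X_i-\pi)\,\Big|\,h'\Big]+n(\pi-b)+T\varepsilon+\bar C\,\eta(h').
\end{equation}
Also $E[\sum_iv_i\mid h']\le T(1+\varepsilon)$, because each later seller earns at least $-\varepsilon$.

Choose $\ell\in\{1,\dots,\Lambda\}$ with $\Pr(Z=\ell)\le1/\Lambda$, and let $\alpha=\Pr(Z<\ell)$. Buyer $i$ has the following deviation. Whenever $i\in H$ and his equilibrium number is below $\ell$, he names $\ell$. If he loses, he continues as if he had named the original number. When $Z<\ell$, he now gets $X_i-b$ in place of $u_i$. When $Z>\ell$, nothing changes. When $Z=\ell$, either nothing changes or he gets $X_i-b\ge0$ in place of $v_i$. The deviation is unprofitable, so summing over buyers gives
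\[
E\Big[\ind\{Z<\ell\}\sum_{i\in H}(X_i-b-u_i)\Big]\le\frac{T(1+\varepsilon)}{\Lambda}.
\]
The event $Z<\ell$ is public, so we can apply Expression \ref{eq:surplus} on it:
\[
(\pi-b)\,E\big[\ind\{Z<\ell\}\,|H|\big]\le\alpha\,[n(\pi-b)+T\varepsilon]+\bar C\,\eta(h)+\frac{T(1+\varepsilon)}{\Lambda}.
\]
The left side is at least $(\pi-b)(n+k)(\alpha-\eta(h))$, and $(\pi-b)(n+k)\le2N$. Therefore $\lambda\alpha\le\lambda C_n\eta(h)+T(1+\varepsilon)/\Lambda$. The mechanism earns at least $b(1-\alpha)\ge b-\alpha$. The claim follows because $\Lambda$ is arbitrary and the seller optimizes to within $\varepsilon$.
\end{proof}

To prove Lemma \ref{lem:floor}, fix $\kappa>0$ with $s+3\kappa<1$ and $P(s+3\kappa)>\kappa$. At a date-$t$ history, $W_t$ is public. Apply Lemma \ref{lem:queue} with
\[
\pi=P\left(\frac{T-W_t}{N}+2\kappa\right),\qquad b=\pi-\kappa,\qquad k=\lfloor\kappa N\rfloor.
\]
For large $N$ we have $\lambda\ge\kappa^2N/2$, so $C_n\le C\equiv4\kappa^{-2}\exp(2\kappa^{-2})$.

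Suppose that the empirical distribution of the $N$ values is uniformly within $\kappa$ of $F$. Then at least $T-W_t+k$ buyers have values of at least $\pi$. Only $t-1-W_t$ buyers have left, so at least $n+k$ of them are active. The \emph{ex ante} expectation of $\eta$ is thus at most the probability that the empirical distribution is farther than $\kappa$ from $F$, which tends to zero by the Glivenko--Cantelli theorem. Hence
\[
R_t\ge E\left[P\left(\frac{T-W_t}{N}\right)\right]-\frac{2\kappa}{\fl}-\kappa-\varepsilon_N-C\,o(1).
\]
Since $\kappa$ can be arbitrarily small, Lemma \ref{lem:floor} follows.

\subsection{Punishments}\label{app:punish}

Fix the announcements $\mathbf y$ and a number $\delta\in[0,1]$. After date $0$, whatever happens, each player is certain that every other buyer's value equals his announcement. Strategies will depend only on the public history and a buyer's own value, so beliefs about private histories are irrelevant. Sellers will use pure strategies. We specify play for \emph{truthful} buyers. A buyer who lied faces a finite decision problem against the specified strategies, and he follows an optimal plan for it.

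Define numbers $\gamma_e(K)$ for integers $e$ and $K\ge0$. Set $\gamma_e(0)=0$. For $K\ge1$, set $\gamma_e(K)=1$ if $e\le1$, and
\begin{equation}\label{eq:gamma}
\gamma_e(K)=\frac1K\Big[\sum_{k=1}^K\gamma_{e-1}(k)-\delta\Big]^+\qquad\text{if }e\ge2.
\end{equation}
One can read $\gamma_e(K)$ as the revenue to which a seller can be held when $K$ buyers have value one, the rest have value zero, and $K+e$ sellers remain.

\begin{lemma}\label{lem:gamma}
Each $\gamma_e(K)$ lies in $[0,1]$ and is nondecreasing in $K$. If $\delta>0$, then $\gamma_e(K)=0$ for all $K\le N$ and all
\[
e\ \ge\ e^*\equiv2+\lceil1/\delta\rceil+\lceil\log_2(N^2/\delta)\rceil.
\]
\end{lemma}

\begin{proof}
Running averages of a nondecreasing sequence are nondecreasing, and so is $-\delta/K$. That gives the first claim by induction on $e$. For $e\ge1$ we have $\gamma_e(1)=(1-(e-1)\delta)^+$, which is zero at $e_0=1+\lceil1/\delta\rceil$. Thus $\gamma_{e_0}(K)\le K-1$ for $K\ge1$. Averaging halves this bound, so $\gamma_{e_0+j}(K)\le2^{-j}(K-1)$. Once $2^{-j}N^2\le\delta$, the bracket in Expression \ref{eq:gamma} is zero at every later step.
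\end{proof}

We extend these numbers to general values by integrating over price levels. For a set $S$ of active buyers, let $K_S(z)=\#\{i\in S:y_i>z\}$. Writing $K=K_S(z)$ inside the integrals, define
\begin{gather*}
G_n(S)=\int_0^1\gamma_{n-K}(K)\,dz,\qquad
\bar u_i(n,S)=\int_0^{y_i}[1-\gamma_{n-K}(K)]\,dz,\\
B_n(S)=\delta+\int_0^1\sum_{k=1}^{K}[1-\gamma_{n-K}(k)]\,dz.
\end{gather*}
Here $G_n$ will bound a deviator's revenue, $\bar u_i$ is promised to buyer $i$ after a deviation, and $B_n$ is the total that can be promised. We need four properties.

First, for all $i\in S$,
\begin{equation}\label{eq:wtp}
0\le y_i-\bar u_i(n,S)\le G_n(S)\le\max_{j\in S}y_j.
\end{equation}
Also $B_1(S)=\delta$, $G_1(S)=\max_{j\in S}y_j$, and $\bar u(n,S)=0$ for $n\le2$.

Second, if $\delta>0$, then Lemma \ref{lem:gamma} gives
\begin{equation}\label{eq:buffer}
K_S(z)\le n-e^*\quad\Longrightarrow\quad G_n(S)\le z.
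\end{equation}

Third, let $j$ have the highest announcement in $S$, and let $n\ge2$. Removing $j$ and one seller leaves $n-K$ unchanged at each $z<y_j$, while $K=0$ at each $z\ge y_j$. So
\begin{equation}\label{eq:budget}
B_n(S)=y_j-G_n(S)+B_{n-1}(S\setminus\{j\}).
\end{equation}

Fourth, if $n\ge2$ and $S'$ is $S$ with at most one buyer removed, then
\begin{equation}\label{eq:feasible}
\sum_{i\in S'}\bar u_i(n,S)\le B_{n-1}(S').
\end{equation}
To check this, compare the two sides at each level $z$, with $K=K_S(z)$ and $e=n-K$. If $K_{S'}(z)=K$, we need $K[1-\gamma_e(K)]\le\delta+\sum_{k=1}^K[1-\gamma_{e-1}(k)]$. That is trivial when $K=0$ or $e\le1$, and otherwise it follows from Expression \ref{eq:gamma}. If $K_{S'}(z)=K-1$, it suffices that $(K-1)[1-\gamma_e(K)]\le\sum_{k=1}^{K-1}[1-\gamma_e(k)]$, which follows from monotonicity.

A \emph{proposal} is a mechanism that names a winner (or none) and payments. It asks for the consent of the winner and of each buyer whose payment is nonzero. If all of them consent, it is carried out. If any of them sends the null message, there is no sale and no payment. The result is made public.

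\begin{lemma}\label{lem:promise}
Suppose that $n$ sellers remain and the active set is $S$.
\begin{enumerate}
\item After any mechanism of the current seller, there is a continuation equilibrium in which she earns at most $G_n(S)$.
\item For every $u\in\mathbb R_+^S$ with $\sum_iu_i\le B_n(S)$, there is a continuation equilibrium $\mathcal E(n,S,u)$, starting with her choice, in which each truthful buyer $i$ gets $u_i$. If buyer $i$ has value $x$, he can get at most $u_i+(x-y_i)^+$.
\end{enumerate}
In these equilibria only the last seller errs, and by at most $\delta$.
\end{lemma}

\begin{proof}
We use induction on $n$. Note that $|S|>n$, because $N>T$.

For part 1, if $n\ge2$ and the mechanism leaves the set $S'$ active, continue with $\mathcal E(n-1,S',(\bar u_i(n,S))_{i\in S'})$. Expression \ref{eq:feasible} permits this. If $n=1$, the game ends and $\bar u=0$. In either case, truthful buyers face a finite game in which $i$ gets $y_i$ if he wins and $\bar u_i$ otherwise, less his payment. Let them play a Nash equilibrium of that game.\footnote{For each size of the message sets, the Nash correspondence has a closed graph and nonempty compact values. The selection can therefore be made measurably in the mechanism and in $\mathbf y$.} The null message guarantees $\bar u_i$, so buyer $i$'s expected payment is at most $y_i-\bar u_i$ times his probability of winning. By Expression \ref{eq:wtp}, revenue is at most $G_n(S)$.

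For part 2, let $j$ have the highest announcement in $S$, with ties broken by index. If $n\ge2$, let $u'$ give all of $B_{n-1}(S\setminus\{j\})$ to the highest announcer in $S\setminus\{j\}$. If $n=1$, let $u'=0$. The seller proposes that $j$ win and pay $y_j-u_j$, and that each $i\ne j$ pay $u_i'-u_i$. If $n\ge2$, consent is followed by $\mathcal E(n-1,S\setminus\{j\},u')$ and refusal by $\mathcal E(n-1,S,0)$. Any other mechanism is followed by the play in part 1.

A truthful buyer gets $u_i\ge0$ by consenting and $0$ by refusing, so all consent. If $n\ge2$, the proposal earns at least $G_n(S)$ by Expression \ref{eq:budget}, and it is therefore optimal. If $n=1$, it earns at least $G_1(S)-\delta$. Finally, consider buyer $i$ with value $x$. If he wins now, he gets $u_i+x-y_i$. By induction, he gets at most $u_i+(x-y_i)^+$ if someone else wins, and at most $(x-y_i)^+$ if he refuses.
\end{proof}

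\subsection{Schedules}

A \emph{schedule} at $\mathbf y$ assigns to each date $t$ either a buyer $i_t$ and a price $a_t\in[0,y_{i_t}]$, or no buyer and $a_t=0$. We call dates of the second kind \emph{idle}. No buyer appears twice, and date $T$ is not idle. The schedule also gives each seller a \emph{target} $r_t$. Let $S_t$ be the set of buyers not scheduled before $t$, and define the \emph{balance}
\[
L_t=\sum_{\tau\ge t}(a_\tau-r_\tau).
\]
The schedule is \emph{$\varepsilon$-sustainable} if
\[
L_t\ge0\ \text{ for all }t,\qquad r_t\ge G_{T-t+1}(S_t)-\varepsilon\ \text{ for }t<T,\qquad r_T\ge G_1(S_T)-\delta.
\]

\begin{lemma}\label{lem:schedule}
An $\varepsilon$-sustainable schedule is carried out in a continuation equilibrium in which the last seller errs by at most $\delta$ and the others by at most $\varepsilon$. Seller $1$ earns $r_1+L_1$, and each seller $t\ge2$ earns $r_t$. Buyer $i_t$ pays $a_t$ in total, and if his value is $x$ he can get at most $(x-a_t)^+$. An unscheduled buyer gets zero whatever he does.
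\end{lemma}

\begin{proof}
Set $c_1=0$. For $t\ge2$, let $c_t\ge0$ be $L_t$ divided by the number of buyers scheduled at date $t$ or later. This is the advance that each of them will have paid before date $t$. Seller $t$ proposes that buyer $i_t$, if there is one, win and pay $a_t-c_t$, and that each buyer scheduled later pay $c_{t+1}-c_t$. With $L_{T+1}=0$, her revenue is $a_t+L_{t+1}-L_t=r_t$ if $t\ge2$, and $a_1+L_2=r_1+L_1$ if $t=1$.

Any other mechanism is followed by the play in part 1 of Lemma \ref{lem:promise}, which gives the claim about sellers' errors. A refusal at $t<T$ is followed by $\mathcal E(T-t,S_t,0)$. A truthful buyer scheduled at $\tau\ge t$ gets $y_{i_\tau}-a_\tau+c_t\ge0$ from date $t$ on by consenting, and $0$ by refusing. So he consents. If his value is $x$, he gets $x-a_\tau$ overall by always consenting. If he first refuses at $t$, he gets at most $-c_t+(x-y_{i_\tau})^+\le(x-a_\tau)^+$. Unscheduled buyers are never consulted.
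\end{proof}

\subsection{The price ladder}\label{app:ladder}

Let $A=10\fu/\fl$. Let $\zeta=\frac12\min\{f(p),\,s-pf(p)\}$ if $\psi(p)<0$, and $\zeta=\frac12f(p)$ otherwise. We fix a small $\theta>0$, with $\theta\le1/4$ and $A\theta\le1/2$, and then take $N$ large. For $j\ge0$ define
\[
w_j=(1-p)(1-\theta^2)^j,\qquad \pi_j=1-w_j,\qquad g_j=\pi_{j+1}-\pi_j=\theta^2w_j,
\]
\[
z_j=\pi_j+A\theta g_j,\qquad m_j=N\theta^jg_j.
\]
The prices $\pi_j$ rise from $\pi_0=p$ toward one, and $z_j$ lies just above $\pi_j$.

Let $\rho\in(0,1)$ solve $1-\theta^2=[\theta(1-\theta^2)]^\rho$, so that $w_j/w_0=(m_j/m_0)^\rho$. Set $\beta=\rho/8$ and $\delta=N^{-\beta}$. Let $J$ be the largest $j$ with $m_j\ge N^{2\beta}$. Then $J$ is of order $\log N$, $m_J=O(N^{2\beta})$, and $w_J=O(N^{-(1-2\beta)\rho})=O(N^{-6\beta})$. Since $e^*=O(N^\beta)$,
\begin{equation}\label{eq:scales}
e^*=o(m_J)\qquad\text{and}\qquad m_{J-1}w_{J-1}=o(\delta).
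\end{equation}

Divide the buyers in advance into groups $0,\dots,J$. Group $j\ge1$ has $N_j=\lfloor\theta^jN\rfloor$ members, and group $0$ has the other $N_0$. Thus $\theta^jN/2\le N_j\le\theta^jN$ for every $j$. The \emph{list price} of a buyer in group $j$ is $\pi_j$. Given $\mathbf y$, define for $j<J$:
\begin{itemize}
\item $M_j$, the members of group $j$ with $\pi_j\le y_i\le z_j$;
\item $I_j$, the members of group $j$ with $y_i>z_j$;
\item $O_j$, the buyers whose announcements are above $\pi_j$ but below their list prices.
\end{itemize}
Let $I_J$ be the members of group $J$ with $y_i\ge\pi_J$. Let $W$ be $T$ minus the number of buyers who announce at least their list prices.

Under truthful announcements, the bounds on $f$ give
\begin{gather*}
5\fu\theta m_j\le E|M_j|\le A\fu\theta m_j,\qquad
E|O_j|\le\fu\sum_{l>j}N\theta^l(l-j)g_j\le2\fu\theta m_j,\\
E|I_j|\ge\frac{\fl\,m_j}{4\theta^2},\qquad E|I_1|\ge N_1(s-2\fu\theta^2),\\
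EW=\sum_{j\ge1}N_j[F(\pi_j)-F(p)]+o(N).
\end{gather*}
In the last sum, the terms with $j\ge2$ total at most $\fu m_0\sum_{j\ge2}j\theta^j$. So, by continuity of $f$, the mean $EW$ is within $\frac12\zeta\theta m_0$ of $f(p)\theta m_0$ when $\theta$ is small and $N$ is large.

Call $\mathbf y$ \emph{regular} if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] $|O_j|+\theta m_j\le|M_j|\le2A\fu\theta m_j$ for all $j<J$.
\item[(b)] $|I_j|\ge\fl\,m_j/(5\theta^2)$ for all $j\le J$, and $|I_1|\ge(s-\theta)\theta N$.
\item[(c)] $|W-f(p)\theta m_0|\le\zeta\theta m_0$.
\item[(d)] At most $T-e^*-1$ announcements exceed $p+\theta^2g_0$, and at least $T$ exceed $p/2$.
\end{enumerate}
Recall that $\fu\ge1$, and take $2\fu\theta<1$. Each count above is a sum of independent indicators with mean $O(m)$, where $m$ is the relevant $m_j$ or $N$. A condition can fail only if one of its counts misses its mean by a fixed positive multiple of $m$, and $m\ge N^{2\beta}$. Changing one announcement changes each count by at most one. Bernstein's inequality and a union bound over $O(\log N)$ counts therefore give, for large $N$,
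\begin{equation}\label{eq:rare}
\eta_i(y)\equiv\Pr\big((y,X_{-i})\text{ is not regular}\big)\le\exp(-N^\beta)\qquad\text{for all }i\text{ and }y.
\end{equation}

For buyers' incentives, we will need the freedom to treat one \emph{special} buyer arbitrarily.

\begin{lemma}\label{lem:ladder}
Let $\theta$ be small, $N$ large, and $\mathbf y$ regular. Pick any special buyer $i$, and either give him a price in $[0,y_i]$ or leave him unserved. Require that each other buyer be served, at his list price, if and only if he announces at least that price.
\begin{enumerate}
\item If $\psi(p)<0$, then some $0$-sustainable schedule meets these requirements and has $r_1\ge0$ and $L_1\ge c_0N$, where $c_0>0$ depends only on $F$, $s$, and $\theta$.
\item For either sign of $\psi(p)$, some $\theta$-sustainable schedule meets these requirements.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the special buyer first if he is served, and omit him from the blocks below. The number of idle dates is within one of $W$, and it is positive by (c). For part 1, schedule the rest in the order
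\[
I_0,\ \text{idle dates},\ I_1,\ M_0,\ I_2,\ M_1,\ \dots,\ I_J,\ M_{J-1},
\]
with the following targets.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Dates & Target\\
\hline
Special buyer and $I_0$ & $p+\theta^2g_0$\\
Idle dates & $z_0$\\
$I_j$, for $1\le j\le J$ & $z_{j-1}$\\
$M_j$, for $j\le J-2$ & $z_{j+1}$\\
$M_{J-1}$ & $1$, except that $r_T=1-\delta$\\
\hline
\end{tabular}
\end{center}

\emph{The targets are high enough.} Consider a date $t$ before block $M_j$ begins. An active buyer who announced more than $z_j$ is special, or belongs to $O_j$, or is scheduled at one of the $n$ remaining dates outside that block. By (a) and Expression \ref{eq:scales},
\[
K_{S_t}(z_j)\le n-|M_j|+|O_j|+2\le n-e^*.
\]
So $G_n(S_t)\le z_j$ by Expression \ref{eq:buffer}. That covers the three middle rows of the table. At a date $t$ in the first row, at least $t-2$ buyers who announced more than $z_0\ge p+\theta^2g_0$ have left. By (d), at most $T-e^*-1-(t-2)=n-e^*$ active announcements exceed $p+\theta^2g_0$, and Expression \ref{eq:buffer} applies again. For the last row, use $G_n\le1$.

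\emph{The balances are nonnegative.} We add up $a_t-r_t$ from the end. Apart from the concession $\delta$ at date $T$, block $M_{J-1}$ loses at most $2A\fu\theta m_{J-1}w_{J-1}$. That is less than $\delta$ by Expression \ref{eq:scales}.

For $j\le J-2$, each date in $M_j$ loses $z_{j+1}-\pi_j\le2g_j$, so the block loses at most $4A\fu\theta^3m_jw_j$. The block that comes right after it is $I_{j+2}$. Each date there gains $(1-A\theta)g_{j+1}\ge\theta^2w_{j+2}/2$. By (b), allowing for the special buyer, that block gains at least
\[
\frac{\fl\,m_{j+2}w_{j+2}}{12}\ \ge\ \frac{\fl\,\theta^2m_jw_j}{24}.
\]
For small $\theta$ the gain exceeds the loss, for every $j$. Hence $L_t\ge0$ from the start of $M_0$ onward.

Each date in $I_1$ gains $(1-A\theta)g_0$. Each idle date loses $z_0\le p+\theta^2$. Block $I_0$ loses at most $N\theta^2g_0=\theta^2m_0$, and the special buyer's date loses at most one. By (b) and (c), at every date before $I_1$,
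\[
L_t\ \ge\ \theta m_0\left[(s-\theta)(1-A\theta)-(f(p)+\zeta)(p+\theta^2)-\theta\right]-3.
\]
As $\theta\to0$, the bracket tends to $s-pf(p)-p\zeta>0$. Since $m_0=\theta^2(1-p)N$, part 1 follows.

For part 2, move the idle dates ahead of $I_0$. Give the target $z_0-\theta$ to all dates before $I_1$, and keep the other targets. All those dates precede $M_0$, so $G_n(S_t)\le z_0$ as above. The balances from $I_1$ onward are unchanged, and their nonnegativity did not use the sign of $\psi(p)$. Each date in $I_0$ now gains at least $\theta/2$, and by (b) there are at least $\fl(1-p)N/5-1$ such dates. The earlier dates lose at most $W+2\le2f(p)\theta^3N+2$. So all balances are nonnegative when $\theta$ is small and $N$ is large.
\end{proof}

\subsection{Incentive compatibility}

It remains to choose a schedule for every $\mathbf y$ so that truthful announcements are exactly optimal. The public draw at date $0$ supplies all the randomization below.

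If $\mathbf y$ is not regular, order the announcements as $y_{(1)}\ge y_{(2)}\ge\cdots$, and draw $\xi$ uniformly from $[0,1]$. At each date $t$, schedule the buyer with the $t$-th highest announcement, with
\[
a_t=y_{(t)}-\frac{\xi\delta y_{(T)}}{N},\qquad r_t=y_{(t)}\ \text{ for }t<T,\qquad r_T=(1-\delta)y_{(T)}.
\]
Then $L_t=\delta y_{(T)}(1-\xi n/N)\ge0$, and the schedule is $0$-sustainable by Expression \ref{eq:wtp}.

Suppose that buyer $i$ announces $y$ and the others are truthful. His \emph{assignment} is a price in $[0,y]$ or the label ``unserved.'' Let $\alpha_{i,y}$ be the measure that gives the joint probability that the profile is not regular and that his assignment lies in a given set. Its total mass is $\eta_i(y)$.

Let $Y$ be the $T$-th highest of the other buyers' values. Given an irregular profile at which he is served, his price is uniform on an interval of length at least $\delta Y/N$. The variable $F(Y)\le\fu Y$ has a Beta$(N-T,T)$ distribution, so
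\[
E[Y^{-2}]\le\fu^2\,\frac{(N-1)(N-2)}{(N-T-1)(N-T-2)}=O(1).
\]
By the Cauchy--Schwarz inequality, $\alpha_{i,y}$ has a density on $[0,y]$ that is at most $(N/\delta)\sqrt{E[Y^{-2}]\,\eta_i(y)}$. By Expression \ref{eq:rare}, this density and the total mass of $\alpha_{i,y}$ are both below $1/(4N)$ for large $N$.

Let $\chi_i$ be the point mass at buyer $i$'s list price. Define the probability measure
\[
\mu_i=\Big(1-\frac1{2N}\Big)\chi_i+\frac1{2N}\,\mathrm{Unif}[0,2].
\]
For any measure $\mu$ on prices, let $[\mu]_y$ be the measure on assignments obtained by relabeling every price above $y$ as ``unserved.'' With $\eta=\eta_i(y)$, define $\nu_{i,y}$ by
\begin{equation}\label{eq:correct}
[\mu_i]_y=\alpha_{i,y}+(1-\eta)\Big(1-\frac1N\Big)[\chi_i]_y+\frac{1-\eta}{N}\,\nu_{i,y}.
\end{equation}
The point mass in $\mu_i$ covers the second term on the right. The uniform part has density $1/(4N)$ on $[0,y]$ and puts mass at least $1/(4N)$ on ``unserved,'' so it covers $\alpha_{i,y}$. Thus $\nu_{i,y}$ is nonnegative. Comparing total masses shows that it is a probability measure.

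If $\mathbf y$ is regular, choose the special buyer $i$ uniformly at random, draw his assignment from $\nu_{i,y_i}$, and use a schedule from Lemma \ref{lem:ladder}. At every profile, continue with the equilibrium of Lemma \ref{lem:schedule}.

By Expression \ref{eq:correct}, if buyer $i$ announces $y$, then his assignment has distribution exactly $[\mu_i]_y$. If his value is $x$, Lemma \ref{lem:schedule} bounds his payoff, however he plays afterward, by
\[
\int_{[0,y]}(x-\pi)^+\,d\mu_i(\pi)\ \le\ \int_{[0,x]}(x-\pi)\,d\mu_i(\pi).
\]
The right side is his payoff from announcing $x$. So truthful announcements are optimal, and the beliefs of Section \ref{app:punish} satisfy Bayes' rule.

Suppose that $\psi(p)<0$, and use part 1 of Lemma \ref{lem:ladder}. Only the last seller errs, by at most $\delta=N^{-\beta}$. The first seller earns at least $c_0N$ at regular profiles and a nonnegative amount otherwise, so $R_1\ge c_0N/2$. Lemma \ref{lem:floor} bounds the other revenues. Expression \ref{eq:account} gives $\omega\ge c_0/(2|\psi(p)|)-o(1)$. Surplus per buyer is
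\[
\int xQ\,dF\ \le\ \int(x-p)^+dF+p\int Q\,dF\ =\ \int_p^1x\,dF-p\,\omega,
\]
while efficient surplus per buyer tends to $\int_p^1x\,dF$. That proves Theorem \ref{thm:inelastic}.

If we use part 2 of Lemma \ref{lem:ladder} instead, then for each small $\theta$ and all large $N$ we get a $\theta$-equilibrium. It has $U(0)=0$, $Q(x)\le1/(4N)$ for $x<p$, and $Q(x)\ge1-2\theta$ for $x\ge p$. Letting $\theta$ fall to zero slowly enough as $N$ grows proves Proposition \ref{prop:exist}.

\subsection{A passive last seller}\label{app:passive}

The passive seller's revenue is at least $0\ge b-1$. So Expression \ref{eq:later} falls by at most one, and Lemma \ref{lem:queue} holds for the strategic sellers with $\lambda=k(\pi-b)-T\varepsilon-1$. The proofs of Lemma \ref{lem:floor} and Theorems \ref{thm:elastic} and \ref{thm:oneprice} then go through, since one seller changes the lower bound on any sum of revenues by at most one.

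For the construction, make one adjustment. At an irregular profile, apply Lemmas \ref{lem:promise} and \ref{lem:schedule} with $\delta y_{(T)}$ in place of $\delta$. The schedule there remains $0$-sustainable.

We claim that every proposal prescribed at date $T$ now sells to one buyer $j$ at a price in $[0,y_j]$ and involves no other payment. On a schedule, the price is $r_T$, and $0\le r_T\le a_T\le y_j$. Off the schedule, the promise at date $T$ is either zero or the whole concession to the highest active announcer, because $\bar u(2,S)=0$. His announcement is at least $y_{(T)}$. That is at least the concession, by (d) at regular profiles and by the adjustment at the others. The claim follows.

Replace each such proposal by the following bids in the second-price auction. Buyer $j$ bids $2$, one other active buyer bids the prescribed price, and the rest bid zero. Buyer $j$ can do no better than to choose between buying at that price and getting zero. Any other buyer would have to pay $2$ to win. So these bids form an equilibrium for truthful buyers, and every buyer of every value has the same best payoff as under the proposal. All earlier incentives are unchanged, and no strategic seller errs. The outcome is the same as in Theorem \ref{thm:inelastic}, which proves Theorem \ref{thm:passive}.

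\begin{thebibliography}{99}
\bibitem{BGLS} Babaioff, M., Y. Grofman, B. Lucier, and R. Saxena (2026). ``On Competing Sellers with Substitutable Goods,'' arXiv:2611.06595.

\bibitem{BBM} Bergemann, D., B. Brooks, and S. Morris (2017). ``First-Price Auctions with General Information Structures: Implications for Bidding and Revenue,'' \emph{Econometrica}, 85: 107--143.

\bibitem{BS} Burguet, R. and J. S\'akovics (1999). ``Imperfect Competition in Auction Designs,'' \emph{International Economic Review}, 40: 231--247.

\bibitem{CP} Calzolari, G. and A. Pavan (2006). ``On the Optimality of Privacy in Sequential Contracting,'' \emph{Journal of Economic Theory}, 130: 168--204.

\bibitem{CG} Chou, C. and J. Geanakoplos (1988). ``The Power of Commitment,'' Cowles Foundation discussion paper.

\bibitem{Conlon} Conlon, J. (1996). ``Cooperation for Pennies: A Note on $\varepsilon$-Equilibria,'' \emph{Journal of Economic Theory}, 70: 489--500.

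\bibitem{Diamond} Diamond, P. (1971). ``A Model of Price Adjustment,'' \emph{Journal of Economic Theory}, 3: 156--168.

\bibitem{Dworczak} Dworczak, P. (2020). ``Mechanism Design with Aftermarkets: Cutoff Mechanisms,'' \emph{Econometrica}, 88: 2629--2661.

\bibitem{HW} Hendricks, K. and T. Wiseman (2021). ``How To Sell (or Procure) in a Sequential Auction Market,'' arXiv:2110.13121. A version appeared as ``How to Sell in a Sequential Auction Market,'' \emph{Theoretical Economics}, 17 (2022): 1451--1471.

\bibitem{HW2} Hendricks, K. and T. Wiseman (2021). ``Competing Mechanisms in Sequential Sales,'' working paper.

\bibitem{LT} Laffont, J.-J. and J. Tirole (1988). ``The Dynamics of Incentive Contracts,'' \emph{Econometrica}, 56: 1153--1175.

\bibitem{LS} Lucier, B. and R. Saxena (2025). ``Approximately Optimal Mechanism Design for Competing Sellers,'' arXiv:2505.19453.

\bibitem{McAfee} McAfee, P. (1993). ``Mechanism Design by Competing Sellers,'' \emph{Econometrica}, 61: 1281--1312.

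\bibitem{Myerson} Myerson, R. (1981). ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6: 58--73.

\bibitem{Pai} Pai, M. (2009). ``Competing Auctioneers,'' working paper.

\bibitem{Peters} Peters, M. (2010). ``Competing Mechanisms,'' working paper.

\bibitem{PS} Peters, M. and S. Severinov (1997). ``Competition among Sellers Who Offer Auctions Instead of Prices,'' \emph{Journal of Economic Theory}, 75: 141--179.

\bibitem{PTV} Peters, M. and C. Troncoso-Valverde (2013). ``A Folk Theorem for Competing Mechanisms,'' \emph{Journal of Economic Theory}, 148: 953--973.

\bibitem{Radner} Radner, R. (1980). ``Collusive Behavior in Noncooperative Epsilon-Equilibria of Oligopolies with Long but Finite Lives,'' \emph{Journal of Economic Theory}, 22: 136--154.

\bibitem{RW} Rubinstein, A. and A. Wolinsky (1990). ``Decentralized Trading, Strategic Behaviour and the Walrasian Outcome,'' \emph{Review of Economic Studies}, 57: 63--78.

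\bibitem{Virag} Vir\'ag, G. (2010). ``Competing Auctions: Finite Markets and Convergence,'' \emph{Theoretical Economics}, 5: 241--274.

\bibitem{Yamashita} Yamashita, T. (2010). ``Mechanism Games with Multiple Principals and Three or More Agents,'' \emph{Econometrica}, 78: 791--801.
\end{thebibliography}
\end{document}
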